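\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\me}{\mathrm{e}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\newcommand{\tcon}{\tau_{\mathrm{con}}}
\newcommand{\tcol}{\tau_{\mathrm{col}}}
\newcommand{\trb}{\tau_{\mathrm{rb}}}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The hitting time of a rainbow spanning tree in a general host graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let the edges of an $n$-vertex graph $G$ arrive at independent uniform times in $[0,1]$, each with a uniformly random color from $[n-1]$. Frieze and McKay proved that for $G=K_n$, a rainbow spanning tree almost surely appears as soon as the graph is connected and every color has been seen. Bradshaw proved that if $G$ is $d$-regular and $\Omega(n)$-edge-connected, then one almost surely appears by time $(2+\epsilon)\frac{\log n}{d}$. We prove the hitting-time statement for every $3$-edge-connected regular graph, and more generally for every $3$-edge-connected graph with average degree $d$ and minimum degree at least $\min\{(\frac12+\epsilon)d,(\frac14+\epsilon)\frac{\log^2n}{\log\log n}\}$. With no assumption on $G$, the statement holds up to time $(4-\epsilon)\frac{\log\log n}{\log n}$. The constants $3$, $\frac12$, $\frac14$ and $4$ are all best possible. We also determine the threshold for a rainbow basis in an arbitrary matroid up to a constant factor.
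\end{abstract}
\maketitle

\section{Introduction}
A subgraph of an edge-colored graph is \emph{rainbow} if no two of its edges share a color. The edge-colored graphs that have a rainbow spanning tree are characterized by a theorem of Rado \cite{Rado} on independent transversals; see also Suzuki \cite{Suzuki}. When an $n$-vertex graph is colored from the set $[n-1]$, two necessary conditions stand out: the graph must be connected, and every color must be used. This paper asks when these two conditions are also sufficient in a randomly colored random subgraph.

We use the following model. Fix a connected simple graph $G$ on $n$ vertices, called the \emph{host}. Independently, each edge receives a uniform arrival time in $[0,1]$ and a uniform color in $[n-1]$. We write $G_p$ for the colored spanning subgraph formed by the edges that arrive by time $p$. Let $\tcon$, $\tcol$ and $\trb$ be the first times at which $G_p$ is connected, uses all $n-1$ colors, and has a rainbow spanning tree, respectively. A time that is never reached equals $\infty$. We always have
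\[\trb\ge\tau:=\max\{\tcon,\tcol\}.\]
An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ along a sequence of hosts with $n\to\infty$.

Frieze and McKay \cite{FM} proved that $\trb=\tau$ a.a.s.\ when $G=K_n$. Bal, Bennett, Frieze, and Pra\l at \cite{BBFP} obtained the analogous result when each edge receives several colors, and Aigner-Horev, Hefetz, and Lahiri \cite{AHL} studied rainbow spanning trees in randomly perturbed dense graphs. The work closest to ours is that of Bradshaw \cite{Bradshaw}, who showed that if $G$ is $d$-regular and $\Omega(n)$-edge-connected, then a.a.s.\ $\trb\le(2+\epsilon)\frac{\log n}{d}$. More recently, Bell, Frieze, and Marbach \cite{BFM} and Han and Yuan \cite{HY} proved general rainbow threshold theorems for spread families. Building on \cite{HY}, Aigner-Horev, Hefetz, Person, and Trushkin \cite{AHPT} proved a transference theorem that applies to every host and shows that the threshold for a rainbow spanning tree is at most $O(\log n)$ times the threshold for connectivity. These general theorems cover many other spanning structures, but they lose at least an unspecified constant factor in $p$.

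Our main result is that the exact statement of Frieze and McKay needs neither density, nor regularity, nor large edge-connectivity.

\begin{theorem}\label{thmMain}
Let $\epsilon>0$ be a constant. Let $G$ be a $3$-edge-connected graph on $n$ vertices whose average degree $d$ and minimum degree $\delta$ satisfy
\[\delta\ge\min\left\{\Big(\frac12+\epsilon\Big)d,\ \Big(\frac14+\epsilon\Big)\frac{\log^2n}{\log\log n}\right\}.\]
Then a.a.s.\ $\trb=\tau$. In particular, this holds for every $3$-edge-connected regular graph.
\end{theorem}

If $\tau$ is small, then no assumption on the host is needed.

\begin{theorem}\label{thmAny}
Let $\epsilon>0$ be a constant, let $p^*=o(1)$, and let $G$ be any connected graph on $n$ vertices. Then a.a.s.\ both of the following implications hold.
\begin{itemize}
\item[(a)] If $\tau\le(4-\epsilon)\frac{\log\log n}{\log n}$, then $\trb=\tau$.
\item[(b)] If $\tau\le p^*$, then $\trb\le(1+\epsilon)\tau$.
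\end{itemize}
\end{theorem}

One might hope that $\trb=\tau$ a.a.s.\ for every host. This is false, and none of the constants above can be improved.

\begin{proposition}\label{propSharp}
Theorem \ref{thmMain} becomes false if $3$-edge-connectivity is weakened to $2$-edge-connectivity, even for regular graphs, or if either $\frac12$ or $\frac14$ is replaced by a smaller constant. Theorem \ref{thmAny}(a) becomes false if $4$ is replaced by a larger constant.
\end{proposition}

For a fixed time $p$, Theorem \ref{thmMain} reduces the rainbow problem to the uncolored one.

\begin{corollary}\label{corWindow}
If $G$ is as in Theorem \ref{thmMain}, then for every $p=p(n)\in[0,1]$,
\[\Pr(G_p\text{ has a rainbow spanning tree})=\Pr(G_p\text{ is connected})\cdot\exp\big(-n\me^{-pd/2}\big)+o(1).\]
In particular, let $G$ be $d$-regular and $\lambda$-edge-connected, where either $\lambda=d$, or $d=\Omega(n)$ and $\lambda=\omega(n/\log n)$. If $c$ is a constant and $p=2(\log n+c)/d\le1$, then this probability tends to $\exp(-\me^{-c})$.
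\end{corollary}

The last statement contains the theorem of \cite{Bradshaw}. For dense hosts the condition on $\lambda$ is necessary, since $G_p$ misses a cut of size $O(n/\log n)$ with probability bounded away from $0$.

As in \cite{FM}, we verify a rank condition for every set of colors. The difficulty is that a general host gives no description of the last cuts to be crossed, so we cannot enumerate them. Instead, we bound a weighted count of the flats of any matroid by the expected rank lost under random deletion (Lemma \ref{lemFlats}). We also show that in any graph, the expected number of components of $G_p$ cannot drop too abruptly (Lemma \ref{lemDrop}). In Section \ref{secConc}, we use the same tools to answer a question from \cite{Bradshaw} on rainbow bases of matroids, up to a constant factor.

\section{Tools}
\subsection{Standard facts}
Let $M$ be a matroid of rank $r$ on a ground set $E$; see \cite{Oxley} for terminology. For $X\subseteq E$, we write $\cork X=r-\rk X$. We let $M_p$ be the random subset of $E$ that contains each element independently with probability $p$. Elements are always colored independently and uniformly from $[r]$. We identify a connected graph on $n$ vertices with its cycle matroid. In this case $r=n-1$, and $\cork X+1$ is the number of components of $X$. A flat consists of all edges inside the parts of a partition of the vertices into connected sets. In a simple graph, a flat of rank less than $k$ has at most $\binom k2$ edges and touches at most $2k$ vertices.

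A set $I\subseteq[r]$ of colors is \emph{deficient in $X$} if the elements of $X$ with colors in $I$ have rank less than $|I|$. A set that is deficient in $X$ is deficient in every subset of $X$.

\begin{theorem}[Rado \cite{Rado}]\label{thmRado}
A colored set $X\subseteq E$ contains a rainbow basis of $M$ if and only if no set of colors is deficient in $X$.
\end{theorem}

We use the Chernoff bound in the following form: a binomial variable with mean $\mu k$, where $\mu\ge1$, is at most $k$ with probability at most $\exp(-k(\mu-1-\log\mu))$. We also use the fact that in a graph of maximum degree at most $\Delta$, each vertex lies in at most $(\me\Delta)^{s-1}$ subtrees on $s$ vertices \cite{BFMc}.

Suppose that we keep each of $u$ colored elements with probability $p$, where $pu=O(r\log r)$. The number $Y$ of colors that do not appear has mean $r(1-p/r)^u$. Its variance is at most its mean, since $1-2p/r\le(1-p/r)^2$. Hence, by Chebyshev's inequality,
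\begin{equation}\label{eqMiss}
\text{a.a.s. }Y=(1+o(1))\,r\me^{-pu/r},\quad\text{provided that }r\me^{-pu/r}\to\infty.
\end{equation}

\subsection{Random deletion in matroids}
We define
\[f_M(x)=\E\cork M_{1-x},\qquad Z_M(x)=\sum_{F\text{ a flat of }M}x^{|E\setminus F|}.\]
The derivative $f_M'(x)$ is the sum over $e\in E$ of the probability that $M_{1-x}\setminus\{e\}$ does not span $e$. Therefore $f_M$ is nondecreasing and convex with $f_M(0)=0$, and $xf_M'(x)$ is the expected number of elements outside the closure of $M_{1-x}$.

The case $\theta=2$ of our first lemma was proved for binary matroids, in dual form, by Samorodnitsky \cite[Proposition 1.3]{Sam}. The lemma is also a close relative of the comparison inequalities for the random-cluster model \cite{Grimmett}.

\begin{lemma}\label{lemComp}
Let $\theta>0$ with $\theta\ne1$, let $x\in[0,1]$, and define $x'\in[0,1]$ by $\theta^{x'}=1-x+\theta x$. Then $\E\,\theta^{\cork M_{1-x}}\le\theta^{f_M(x')}$. Consequently:
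\begin{itemize}
\item[(a)] $\E\,2^{\cork M_{1-x}}\le2^{f_M(2x)}$ for $x\le\frac12$.
\item[(b)] If $M_p$ spans $M$ with probability at least $\xi>0$, and $\theta<1$, then $f_M(y)\le\log\xi/\log\theta$ whenever $0\le y\le\max\{\theta(1-p),\,1-p/\theta\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\E_x$ denote expectation over a random set $D\subseteq E$ that contains each element independently with probability $x$. We show by induction on $|E|$ that $\E_x\theta^{g(D)}\le\theta^{\E_{x'}g(D)}$ for every function $g$ that increases by between $0$ and $1$ when an element is added to $D$. The lemma is the case $g(D)=\cork(E\setminus D)$. If $E$ is empty, there is nothing to prove. Otherwise fix $e\in E$, and let $a$ and $a+u$ be the values of $\E_{x'}g$ conditioned on $e\notin D$ and on $e\in D$, respectively. Then $0\le u\le1$. By induction and the concavity of $y\mapsto y^u$,
\[\E_x\theta^{g}\le\theta^a(1-x+x\theta^u)\le\theta^a(1-x+x\theta)^u=\theta^{a+x'u}=\theta^{\E_{x'}g}.\]

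Part (a) follows from $\log_2(1+x)\le2x$. For (b), take $x=1-p$, so that $\xi\le\theta^{f_M(x')}$. Since $1-\theta\le\log(1/\theta)\le1/\theta-1$, we have
\[x'=\frac{-\log(1-x(1-\theta))}{\log(1/\theta)}\ge\theta x\qquad\text{and}\qquad1-x'=\frac{\log(1+p(1/\theta-1))}{\log(1/\theta)}\le\frac p\theta.\qedhere\]
\end{proof}

The next lemma counts flats by their chance of surviving a random contraction. This idea goes back to Karger's method for counting cuts \cite{KS}; see \cite{CCZ} for a recent treatment beyond graphs.

\begin{lemma}\label{lemFlats}
If $0\le x\le\frac14$, then $Z_M(x)\le\E\,2^{\cork M_{1-2x}}\le2^{f_M(4x)}$.
\end{lemma}
\begin{proof}
We first show by induction on $|E|$ that $Z_M(\frac12)\le2^r$ for every matroid. If $r=0$, then $E$ is the only flat. Otherwise, choose an element $e$ that is not a loop. The flats containing $e$ correspond to the flats of $M/e$, and each flat avoiding $e$ is a flat of $M\setminus e$. Hence
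\[Z_M(\tfrac12)\le Z_{M/e}(\tfrac12)+\tfrac12Z_{M\setminus e}(\tfrac12)\le2^{r-1}+2^{r-1}.\]
Now let $X=M_{1-2x}$. A flat $F$ contains $X$ with probability $(2x)^{|E\setminus F|}$, and the flats containing $X$ correspond to the flats of $M/X$. Therefore $Z_M(x)=\E\,Z_{M/X}(\frac12)\le\E\,2^{\cork X}$. The second inequality is Lemma \ref{lemComp}(a).
\end{proof}

We have two ways of excluding deficient sets. The first is suited to sets that contain most of the colors. Throughout the paper, we write $x_j=3\sqrt{j/r}$.

\begin{lemma}\label{lemZ}
Let $0<\alpha<1$. The probability that some set of at least $(1-\alpha)r$ colors is deficient in $E$ is at most
\[\sum_{1\le j\le\alpha r}3^{-j}\big(Z_M(x_j)-1\big).\]
\end{lemma}
\begin{proof}
If such a set exists, choose an inclusion-maximal one $I$, and let $J=[r]\setminus I$ and $j=|J|$. Since $\rk E=r$, we have $1\le j\le\alpha r$. Let $F$ be the closure of the elements with colors in $I$. Every element outside $F$ has its color in $J$. Moreover, each color $i\in J$ appears at least twice outside $F$, as otherwise $I\cup\{i\}$ would be deficient. Thus $|E\setminus F|\ge2j$. Since $j/r\le x_j$, the probability that such a pair $(J,F)$ exists with $|J|=j$ is at most
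\[\binom rj\sum_{F:\,|E\setminus F|\ge2j}\Big(\frac jr\Big)^{|E\setminus F|}\le\Big(\frac{\me r}j\Big)^j\Big(\frac j{rx_j}\Big)^{2j}\big(Z_M(x_j)-1\big)=\Big(\frac\me9\Big)^j\big(Z_M(x_j)-1\big).\qedhere\]
\end{proof}

For $1\le k\le r$, let $\rho_k$ be the least number of elements outside a flat of rank less than $k$.

\begin{lemma}\label{lemRho}
If $p\rho_k/r\ge\mu\ge1$, then the probability that some set of $k$ colors is deficient in $M_p$ is at most
\[\exp\big(-k(\mu-\log\mu-\log(r/k)-2)\big).\]
\end{lemma}
\begin{proof}
Fix a set $I$ of $k$ colors. The set $X$ of elements of $M_p$ with colors in $I$ contains each element independently with probability $pk/r$. Test elements for membership in $X$ one at a time, always choosing an untested element outside the closure of the members found so far. Such an element exists as long as we have made fewer than $\rho_k$ tests and found fewer than $k$ members. Hence, if $\rk X<k$, then $\rho_k$ tests give fewer than $k$ successes. Now apply the Chernoff bound, and sum over the at most $(\me r/k)^k$ choices of $I$.
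\end{proof}

\subsection{Components of random subgraphs}
For $A\subseteq V(G)$, let $\partial(A)$ be the number of edges of $G$ with exactly one end in $A$. For $s\ge0$, let $N(s)=1+f_G(\me^{-s})$, which is the expected number of components of $G_{1-\me^{-s}}$.

\begin{lemma}\label{lemDrop}
Let $G$ be a connected graph, let $0\le s_0\le s<T$, and let $\kappa=\sqrt{(T-s)/(T-s_0)}$. Then
\[N(s)\le N(s_0)^\kappa N(T)^{1-\kappa}.\]
\end{lemma}
\begin{proof}
Let $A$ range over the components of $G_{1-\me^{-s}}$. The expected number of edges of $G$ between distinct components is $-N'(s)$, so $\E\sum_A\partial(A)=-2N'(s)$. Given $G_{1-\me^{-s}}$, the set $A$ is still a component of $G_{1-\me^{-T}}$ with probability $\me^{-(T-s)\partial(A)}$. Jensen's inequality for the probability measure $\frac1{N(s)}\E\sum_A(\cdot)$ gives
\[N(T)\ge\E\sum_A\me^{-(T-s)\partial(A)}\ge N(s)\exp\Big(2(T-s)\frac{N'(s)}{N(s)}\Big).\]
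Thus $g(s)=\log(N(s)/N(T))$ satisfies $g(s)+2(T-s)g'(s)\le0$ for every $s\in[0,T)$. This says that $g(s)/\sqrt{T-s}$ is nonincreasing, so $g(s)\le\kappa g(s_0)$.
\end{proof}

The last lemma uses the familiar fact that minimum cuts of odd size do not cross, which is exploited in a similar way in \cite{HS}.

\begin{lemma}\label{lemThree}
If $G$ is a $3$-edge-connected graph on $n$ vertices with minimum degree $\delta\ge7$, then $f_G(x)\le9nx^2/\delta$ for $0\le x\le\frac12$.
\end{lemma}
\begin{proof}
Fix a vertex $v_0$, and let $\mathcal L$ be the family of sets $A\not\ni v_0$ with $\partial(A)=3$. Suppose that $A,B\in\mathcal L$ intersect and neither contains the other. The inequalities $\partial(A\cap B)+\partial(A\cup B)\le6$ and $\partial(A\setminus B)+\partial(B\setminus A)\le6$ force all four terms to equal $3$. Then $\partial(A)\equiv\partial(A\cap B)+\partial(A\setminus B)\equiv0\pmod2$, a contradiction. So $\mathcal L$ is laminar and forms a rooted forest under inclusion.

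If $A\in\mathcal L$ has at most one child, then deleting this child from $A$ leaves a nonempty set $A'$ with $\partial(A')\le6$. A set of $a$ vertices with $1\le a\le\delta$ has at least $a(\delta-a+1)\ge\delta$ outgoing edges, so $|A'|>\delta$. The sets $A'$ are disjoint, and a rooted forest has at least as many leaves as nodes with two or more children. Hence $b:=|\mathcal L|\le2n/\delta$.

If $G_{1-x}$ has $c$ components, of which $c_3$ have exactly three outgoing edges in $G$, then at least $2(c-1)-c_3/2$ edges of $G$ join distinct components. Since $\E c_3\le2bx^3$, we obtain $xf_G'(x)\ge2f_G(x)-bx^3$, that is, $(f_G(x)/x^2)'\ge-b$. Finally,
\[f_G(\tfrac12)\le\sum_v\E\frac1{1+\deg_{G_{1/2}}(v)}\le\frac{2n}\delta.\]
Therefore $f_G(x)/x^2\le4f_G(\frac12)+b/2\le9n/\delta$.
\end{proof}

\section{Proof of Theorems \ref{thmMain} and \ref{thmAny}}
Let $G$ be a connected graph with $n$ vertices and $m$ edges, and let $r=n-1$. We may assume that $\epsilon<0.01$. We take $n$ to be large, and we pass to subsequences when we distinguish cases. Define
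\[p_1=\Big(1-\frac\epsilon2\Big)\frac{r\log r}m.\]
If $p_1>1$, then by \eqref{eqMiss}, a.a.s.\ $G$ misses a color and $\trb=\tau=\infty$. We therefore assume that $p_1\le1$. By \eqref{eqMiss} again, a.a.s.\ $\tcol>p_1$.

\subsection{Strategy outline}
By Theorem \ref{thmRado}, it suffices to show that no set $I$ of colors is deficient. We divide the sets $I$ into three ranges according to their size, and we study each range at a different time. For $|I|\le n^{0.1}$, we use the time $\tcol$. For $|I|\ge(1-\alpha)r$, where $\alpha$ is a small absolute constant, we use the time $\tcon$. For the sizes in between, we use a deterministic time $p_0$ of the following kind.

\begin{definition}
A time $p_0\in[p_1,1]$ is \emph{admissible} if there is a value $\beta=\beta(n)\in[0,2\log\log n]$ such that
\begin{gather}
p_0\sum_{v\in S}\deg_G(v)\ge|S|(\log|S|-\beta)\quad\text{for every nonempty }S\subseteq V(G),\label{eqA1}\\
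\log\log n+\log(1/p_0)-\beta\to\infty.\label{eqA2}
\end{gather}
\end{definition}

To finish, we find an admissible time that a.a.s.\ precedes $\tau$, or precedes $(1+\epsilon)\tau$ in the case of Theorem \ref{thmAny}(b). The degree condition in Theorem \ref{thmMain} is used only to find this time and to ensure that $\delta\to\infty$.

\subsection{Small sets of colors}
\begin{lemma}\label{lemSmall}
A.a.s., either $\tcol=\infty$, or no set of at most $n^{0.1}$ colors is deficient in $G_{\tcol}$.
\end{lemma}
\begin{proof}
Call a color \emph{rare} if it appears at most three times in $G_{p_1}$. The expected number of rare colors is $O(n^{\epsilon/2}\log^3n)$, so a.a.s.\ there are at most $n^{0.1}$ of them. We condition on the list of pairs (arrival time, color), sorted by time. We may assume that this list has at most $n^{0.1}$ rare colors and that $p_1<\tcol<\infty$. The edges of $G$ are assigned to the entries of the list by a uniformly random bijection.

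Mark the first entry of each rare color and the first four entries of each other color. All marked edges belong to $G_{\tcol}$. For a set $S$ of $s\le n^{0.1}$ colors that are not rare, let $Y_S$ be the set of marked edges whose color is rare or lies in $S$. Then $|Y_S|\le y:=5n^{0.1}$. Suppose that $I$ is deficient with $|I|\le n^{0.1}$, and let $S$ consist of the colors of $I$ that are not rare. The $|I|+3s$ marked edges with colors in $I$ have rank less than $|I|$, so $|Y_S|-\rk Y_S\ge3s+1$.

Now fix $S$ and reveal the edges of $Y_S$ one at a time. Each is spanned by the earlier ones with conditional probability at most $y^2/(m-y)\le y^2/n$. The probability that this happens at least $3s+1$ times is at most $(y^3/n)^{3s+1}\le n^{-(3s+1)/2}$. Summing over $S$ gives $\sum_{s\ge0}n^{s-(3s+1)/2}=o(1)$.
\end{proof}

\subsection{Sets of intermediate size}
\begin{lemma}\label{lemMedium}
Let $p_0$ be admissible, and let $0<\alpha<1$ be a constant. A.a.s., no set $I$ with $n^{0.1}\le|I|\le(1-\alpha)r$ is deficient in $G_{p_0}$.
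\end{lemma}
\begin{proof}
It suffices to show that for each $k$ in this range, the probability that $k$ is the least size of such a deficient set is at most $\me^{-k}$. Write $\mu=p_0\rho_k/r$ and $k_0=\frac1{10}\sqrt{n\log n/p_0}$. In the first three cases, Lemma \ref{lemRho} gives the required bound directly.

\emph{Case 1: $n^{0.1}\le k\le k_0$.} Here $\rho_k\ge m-k_0^2/2$. Since $p_0\ge p_1$, we get $\mu\ge0.98\log n$, while $\log(r/k)\le0.9\log n$.

\emph{Case 2: $n^{0.6}\le k\le n/\log n$.} A flat of rank less than $k$ leaves at least $n-2k$ vertices untouched. Applying \eqref{eqA1} to these vertices gives $\mu\ge(\frac12-o(1))\log n$, while $\log(r/k)\le0.4\log n$.

\emph{Case 3: $n/\log n\le k\le(1-\alpha)r$.} A flat of rank less than $k$ has at least $\alpha n$ components, and at least $\alpha n/2$ of them have at most $2/\alpha$ vertices. Each vertex $v$ of such a component meets at least $\deg_G(v)-2/\alpha$ edges outside the flat. Applying \eqref{eqA1} to these vertices gives $\mu\ge(\frac\alpha4-o(1))\log n$, while $\log(r/k)\le\log\log n$.

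\emph{Case 4: $k_0<k<n^{0.6}$.} Call a vertex \emph{light} if its degree in $G$ is at most $D=n^{0.35}/p_0$. If more than $n^{0.7}$ vertices are not light, then $p_0\rho_k\ge\frac12(n^{0.7}-2k)n^{0.35}$, so $\mu\ge n^{0.04}$ and Lemma \ref{lemRho} applies again. Assume otherwise. Let $E_L$ be the set of edges of $G$ with a light end, and let $m_L=|E_L|$. Applying \eqref{eqA1} to the light vertices gives
\begin{equation}\label{eqLight}
p_0m_L/r\ge\tfrac12(\log n-\beta)-o(1).
\end{equation}

For a set $I$ of $k$ colors, let $X$ be the set of edges of $G_{p_0}$ with colors in $I$. Suppose that $I$ is deficient and that some vertex has degree $1$ in $X$. Removing the color of its edge from $I$ lowers the rank by at least $1$, and so leaves a deficient set of size $k-1\ge n^{0.1}$. Hence we only need to bound the probability that, for some $I$, no light vertex has degree $1$ in $X$.

Fix $I$. Each edge lies in $X$ independently with probability $x=p_0k/r$, and $x\le xD=O(n^{-0.05})$. Form an auxiliary graph on $E_L$ by joining two edges when they share a light vertex. This graph has maximum degree at most $2D$. If no light vertex has degree $1$ in $X$, then $X\cap E_L$ is a disjoint union of connected sets of the auxiliary graph, each of size at least $2$. Writing $z=x/(1-x)$ and letting $A$ range over all such connected sets, we see that the probability of this event is at most
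\[(1-x)^{m_L}\prod_A\big(1+z^{|A|}\big)\le\exp\Big(-xm_L+m_L\sum_{s\ge2}(2\me D)^{s-1}z^s\Big)=\exp\big(-(1-O(n^{-0.05}))xm_L\big).\]
We sum over the at most $(\me n/k_0)^k$ choices of $I$. By \eqref{eqLight} and the definition of $k_0$, the total is at most
\[\exp\Big(-\frac k2\big(\log\log n+\log(1/p_0)-\beta-O(1)\big)\Big),\]
which is at most $\me^{-k}$ by \eqref{eqA2}.
\end{proof}

\subsection{Large sets of colors}
Let $h=10^{-6}$ and $\alpha=(h/12)^2$, so that $4x_j\le h$ for $j\le\alpha r$. Let $H=G_{\tcon}$, and let $\mathcal B$ be the event that some set of at least $(1-\alpha)r$ colors is deficient in $H$.

\begin{lemma}\label{lemLarge}
\begin{itemize}
\item[(a)] For every connected host, $\Pr(\mathcal B\text{ and }\tcon\le\frac12)=o(1)$.
\item[(b)] If $G$ is $3$-edge-connected and $\delta\to\infty$, then $\Pr(\mathcal B)=o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a constant $0<\xi<\frac12$. Implied constants in this proof may depend on $\xi$. Choose $p=1-q$ so that $G_p$ is connected with probability exactly $\xi$, and let $\mathcal E$ be the event that $\tcon>p$. We will show that $\Pr(\mathcal B\cap\mathcal E)=o(1)$ if $q\ge10^{-4}$, and that the same holds for $q<10^{-4}$ under the hypotheses of (b). We have $\Pr(\mathcal E)=1-\xi$, and $q<10^{-4}$ implies that $\Pr(\tcon\le\frac12)\le\xi$. As $\xi$ is arbitrary, both parts of the lemma will follow.

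The uncolored graph $H$ is connected and is determined by the arrival times, so it is independent of the colors. By Lemma \ref{lemZ},
\begin{equation}\label{eqSum}
\Pr(\mathcal B\mid\text{arrival times})\le\sum_{1\le j\le\alpha r}3^{-j}\big(Z_H(x_j)-1\big).
\end{equation}
By Lemma \ref{lemFlats}, if $\zeta=o(1)$, then the terms with $f_H(4x_j)\le\zeta j$ contribute at most $\sum_{j\ge1}3^{-j}(2^{\zeta j}-1)=o(1)$ to this sum. Also, $H\supseteq G_p$ on $\mathcal E$, and hence for every $x\in[0,1]$,
\begin{equation}\label{eqThin}
\E\big[f_H(x)\mathbf 1_{\mathcal E}\big]\le f_G\big(1-p(1-x)\big).
\end{equation}

\emph{Case 1: $q\ge10^{-4}$.} Define $s<T$ by $\me^{-s}=1-(1-h)p$ and $\me^{-T}=1-(1+h)p\ge q/2$. Lemma \ref{lemComp}(b) with $\theta=1/(1+h)$ gives $N(T)=O(1)$. Moreover,
\[T-s\le2hp\,\me^{T}\le4hp/q\le p/25\le T/25.\]
Lemma \ref{lemDrop} with $s_0=0$ now gives $N(s)=O(n^{1/5})$. By \eqref{eqThin} and Markov's inequality, we have $f_H(h)\le n^{1/4}$ on $\mathcal E$, outside an event of probability $o(1)$. By convexity, this implies that
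\[f_H(4x_j)\le\frac{4x_j}hn^{1/4}=O\big(n^{-1/4}\sqrt j\big)\]
for all $j\le\alpha r$. So the sum in \eqref{eqSum} is $o(1)$.

\emph{Case 2: $q<10^{-4}$, and $G$ is as in (b).} Let $\eta=9/\delta=o(1)$. By Lemma \ref{lemThree}, $f_G(x)\le\eta nx^2$ for $x\le\frac12$. Let $\Lambda=q\sqrt{\eta n}$. Then $\Lambda^2\ge f_G(q)\ge1-\xi>\frac12$, and in particular $q^2n\to\infty$.

First consider the terms of \eqref{eqSum} with $x_j\ge q$, that is, with $j\ge q^2r/9$. For these, $p(1-2x_j)\ge1-3x_j$. Since $H\supseteq G_p$ on $\mathcal E$, Lemmas \ref{lemFlats} and \ref{lemComp}(a) give
\[\E\big[Z_H(x_j)\mathbf 1_{\mathcal E}\big]\le\E\,2^{\cork G_{1-3x_j}}\le2^{f_G(6x_j)}\le2^{324\eta jn/r}\le2^j.\]
The expected contribution of these terms on $\mathcal E$ is therefore at most $\sum_{j\ge q^2r/9}(2/3)^j=o(1)$.

Now consider the terms with $x_j<q$. Define $s_0<s<T$ by $\me^{-s_0}=5000q<\frac12$, $\me^{-s}=5q$ and $\me^{-T}=q/2$, so that $T-s=\frac14(T-s_0)$. We have $N(s_0)=O(\Lambda^2)$, and Lemma \ref{lemComp}(b) with $\theta=\frac12$ gives $N(T)=O(1)$. By Lemma \ref{lemDrop}, $f_G(5q)\le N(s)=O(\Lambda)$. By \eqref{eqThin} and Markov's inequality, we have $f_H(4q)\le\eta^{-1/4}\Lambda=\eta^{1/4}q\sqrt n$ on $\mathcal E$, outside an event of probability $o(1)$. By convexity, this implies that
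\[f_H(4x_j)\le\eta^{1/4}x_j\sqrt n=O\big(\eta^{1/4}\sqrt j\big)\]
whenever $x_j<q$. So these terms also contribute $o(1)$.
\end{proof}

\subsection{Choosing an admissible time}
Suppose that $p_0$ is admissible. By Theorem \ref{thmRado} and Lemmas \ref{lemSmall}, \ref{lemMedium} and \ref{lemLarge}, a.a.s.
\begin{equation}\label{eqGoal}
\trb\le\max\{\tau,p_0\}.
\end{equation}
More precisely, this holds a.a.s.\ if $G$ is $3$-edge-connected with $\delta\to\infty$, and for an arbitrary host it holds a.a.s.\ unless $\tau>\frac12$.

Define $t>0$ by $\sum_v\me^{-t\deg_G(v)}=\log\log n$, and let $p_2=1-\me^{-t}$. If $p\le p_2$, then the number $Y$ of isolated vertices of $G_p$ satisfies $\E Y\ge\log\log n$ and $\operatorname{Var}Y\le\E Y+\frac p{1-p}(\E Y)^2$. Therefore,
\begin{equation}\label{eqIso}
\text{if }p\le p_2\text{ and }p=o(1),\text{ then a.a.s. }\tcon>p.
\end{equation}
By Jensen's inequality, every nonempty $S\subseteq V(G)$ satisfies
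\[t\sum_{v\in S}\deg_G(v)\ge|S|(\log|S|-\log\log\log n).\]
Let $p_3=\max\{p_1,p_2\}$, and suppose that $p_3=o(1)$. Then a.a.s.\ $p_3<\tau$. Since $p_2\ge t(1-t/2)$, we obtain two sources of admissible times.
\begin{itemize}
\item[(i)] If $p_3=O(\frac{\log\log n}{\log n})$ and $t\le(4-\frac\epsilon2)\frac{\log\log n}{\log n}$, then $p_3$ is admissible. Indeed, \eqref{eqA1} holds with $\beta=\frac12t\log n+\log\log\log n\le(2-\frac\epsilon4+o(1))\log\log n$. Then \eqref{eqA2} holds because $\log(1/p_3)\ge(1-o(1))\log\log n$.
\item[(ii)] The time $(1+\epsilon)p_3$ is at least $t$, so it is admissible with $\beta=\log\log\log n$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Since $p_1\le1$, we have $d\ge\log n$, and hence $\delta\to\infty$. If $\delta\ge(\frac12+\epsilon)d$, then
\[p_1\delta\ge(1+2\epsilon)(1-\tfrac\epsilon2)(1-o(1))\log n\ge\log n,\]
so $p_1$ is admissible with $\beta=0$. Otherwise, $\delta\ge(\frac14+\epsilon)\frac{\log^2n}{\log\log n}$. As $t\le\log n/\delta$ and $p_1\le2\log n/\delta$, the time $p_3$ is admissible by (i). In both cases the admissible time a.a.s.\ precedes $\tau$, and \eqref{eqGoal} gives $\trb=\tau$.
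\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAny}]
Let $\bar p=o(1)$ be the upper bound on $\tau$ in (a) or (b). If $p_3>\bar p$, then by \eqref{eqMiss} and \eqref{eqIso}, a.a.s.\ $\tau>\bar p$, and there is nothing to prove. So assume that $p_3\le\bar p$. Then $t=(1+o(1))p_2$, and a.a.s.\ $p_3<\tau$. Part (a) follows from (i) and \eqref{eqGoal}, and part (b) follows from (ii) and \eqref{eqGoal}.
\end{proof}

\section{Proof of Proposition \ref{propSharp} and Corollary \ref{corWindow}}
\begin{proof}[Proof of Proposition \ref{propSharp}]
\emph{Edge-connectivity.} Take $\ell=a^2$ disjoint copies of $K_a$, and delete an edge $u_iv_i$ from the $i$th copy. Add the $\ell$ edges $v_iu_{i+1}$, with indices taken modulo $\ell$. The resulting graph has $n=a^3$ vertices, and it is $(a-1)$-regular and $2$-edge-connected. It a.a.s.\ receives all colors, so $\tau<\infty$. Every spanning tree contains at least $\ell-1$ of the added edges. As $\ell=n^{2/3}=\omega(\sqrt n)$, these edges a.a.s.\ receive at most $\ell-2$ distinct colors, so $\trb=\infty$.

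For the other examples, let $B$ be the Cartesian product of $K_a$ and a cycle of length $\ell$. It has $n=a\ell$ vertices, is $(a+1)$-regular, and is $3$-edge-connected for large $a$. We obtain $G$ from $B$ by turning a set $W$ of $w$ vertices into a clique, so that $\delta=a+1$. If at least $w$ colors are missing from $B_p$, then these colors are deficient in $G_p$, because all of their edges lie inside $W$.

\emph{The constant $\frac12$.} Fix a small $\gamma>0$, and take $a\sim(1-\gamma)\log n$ and $w^2\sim(1+2\gamma)n\log n$. Then $d\sim(2+\gamma)\log n$, so a.a.s.\ $G$ receives all colors and $\tau<\infty$. By \eqref{eqMiss}, $B$ a.a.s.\ misses $n^{(1+\gamma)/2+o(1)}>w$ colors, so $\trb=\infty$. The ratio $\delta/d$ tends to $\frac{1-\gamma}{2+\gamma}$, which can be made arbitrarily close to $\frac12$.

\emph{The constants $\frac14$ and $4$.} Fix $0<c<\frac14$, and take $a\sim c\frac{\log^2n}{\log\log n}$ and $w=\lceil\sqrt n\log n\rceil$. Let $t=(\log n+\log\log\log n)/a$ and $p=1-\me^{-t}\sim\frac{\log\log n}{c\log n}$. If $B_p$ is disconnected, then either a copy of $K_a$ is disconnected, or the matching between two consecutive copies is empty. This has probability at most
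\[\ell\sum_{1\le i\le a/2}\binom ai\me^{-ti(a-i)}+\ell\me^{-ta}=O\Big(\frac1{\log\log n}\Big).\]
Also, $p\binom w2=\omega(n\log n)$, so $G_p$ a.a.s.\ uses all colors. Thus a.a.s.\ $\tau\le p$. On the other hand,
\[pa=ta-(1+o(1))\frac{t^2a}2=\log n-\Big(\frac1{2c}+o(1)\Big)\log\log n.\]
By \eqref{eqMiss}, $B_p$ a.a.s.\ misses $\sqrt n(\log n)^{1/(4c)+o(1)}>w$ colors, and then $\trb>p$. Since $c$ can be arbitrarily close to $\frac14$, this proves both remaining claims.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corWindow}]
By Theorem \ref{thmMain}, the probability in question is within $o(1)$ of the probability that $G_p$ is connected and uses all colors. Condition on the uncolored graph $G_p$, and let $u$ be its number of edges. By the coupon collector theorem \cite{ER}, all colors appear with probability $\exp(-r\me^{-u/r})+o(1)$, uniformly in $u$. If $pm\le3n\log n$, then a.a.s.\ $u/r=pd/2+o(1)$. Otherwise, $\exp(-n\me^{-pd/2})$ is $1-o(1)$, and a.a.s.\ so is $\exp(-r\me^{-u/r})$. The formula follows.

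For the second statement, $p\le1$ implies that $d\to\infty$ and $\lambda\to\infty$, so the formula applies. It remains to check that $G_p$ is a.a.s.\ connected. Let $s=\frac{3\log d}{2d}<p$. For $a\le d/4$, the expected number of $a$-vertex components of $G_{1-\me^{-s}}$ is at most
\[n(\me ds)^{a-1}\me^{-3ads/4}=n\big(\tfrac32\me\log d\big)^{a-1}d^{-9a/8}.\]
These bounds sum to $O(n/d)$, and there are at most $4n/d$ larger components. Thus $f_G(\me^{-s})=O(n/d)$. Since $G$ is $\lambda$-edge-connected, we have $xf_G'(x)\ge\frac\lambda2f_G(x)$, and hence
\[f_G(1-p)\le f_G(\me^{-p})\le O(n/d)\exp\Big(-\frac\lambda d\Big(\log n-\frac34\log d+c\Big)\Big).\]
This is $o(1)$ under either hypothesis on $\lambda$.
\end{proof}

\section{Conclusion}\label{secConc}
Bradshaw \cite{Bradshaw} asked when a randomly colored random subset of a matroid a.a.s.\ contains a rainbow basis. There are two natural obstructions: the subset may fail to span, or $k$ colors may be confined to a flat of rank less than $k$. Our tools show that, up to a constant factor in $p$, these two obstructions determine the threshold in every matroid.

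\begin{theorem}\label{thmMatroid}
There is an absolute constant $C$ with the following property. Let $M$ be a matroid of rank $r\to\infty$ whose elements are colored uniformly at random from $[r]$. Consider the following conditions on $p$:
\begin{itemize}
\item[(1)] $M_p$ a.a.s.\ spans $M$;
\item[(2)] for all large $r$, we have $p\rho_k\ge\frac12r\log(r/k)$ for every $1\le k\le r/2$.
\end{itemize}
If $M_p$ a.a.s.\ contains a rainbow basis, then (1) and (2) hold. Conversely, if (1) and (2) hold and $Cp\le1$, then $M_{Cp}$ a.a.s.\ contains a rainbow basis.
\end{theorem}
\begin{proof}
Condition (1) is clearly necessary. Suppose that $p|E\setminus F|<\frac12r\log(r/k)$ for a flat $F$ of rank less than $k\le r/2$. By \eqref{eqMiss}, a.a.s.\ at least $(1-o(1))\sqrt{rk}\ge k$ colors are missing from $M_p\setminus F$, and these colors are deficient. So (2) is necessary.

Now assume (1) and (2). Let $C\ge4$ be large, let $H$ be the restriction of $M$ to $M_{Cp}$, and let $\alpha=1/576$. By (1) and Lemma \ref{lemComp}(b) with $\theta=\frac12$, we have $f_M(1-Cp/2)\le f_M(1-2p)=o(1)$. By Markov's inequality, a.a.s.\ $H$ has rank $r$ and $f_H(\frac12)=o(1)$. Since $4x_j\le\frac12$ for $j\le\alpha r$, Lemmas \ref{lemFlats} and \ref{lemZ} show that a.a.s.\ no set of at least $(1-\alpha)r$ colors is deficient in $M_{Cp}$.

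Let $k\le(1-\alpha)r$. A spanning set has at least $\alpha r$ elements outside each flat of rank less than $k$, so (1) and Markov's inequality give $p\rho_k\ge\alpha r/2$. Together with (2), this shows that $\mu=Cp\rho_k/r\ge4\log(r/k)+6$ when $C$ is large enough. As $\mu-\log\mu\ge\mu/2$, Lemma \ref{lemRho} bounds the probability that some set of $k$ colors is deficient by $(k/\me r)^k$. These bounds sum to $o(1)$, and Theorem \ref{thmRado} completes the proof.
\end{proof}

We have not determined the sharp threshold for a general matroid. It would be interesting to do so, and to find natural conditions on a matroid under which the analogue of $\trb=\tau$ holds.

\raggedright
\end{document}
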